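# Derived category of moduli of points in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_n$ be the symmetric GIT quotient of $(\mathbb P^2)^n$ by $\mathrm{PGL}_3$, where $3\nmid n$. We construct an explicit full strong exceptional collection of vector bundles on $X_n$ which is equivariant under $S_n$. It also gives a non-commutative crepant resolution of the ring of invariants of $n$ points in the plane.

## 1. Introduction

We work over $\mathbb C$ and fix $n\ge5$ not divisible by $3$. The quotient
$$X_n=(\mathbb P^2)^n/\!\!/\mathrm{PGL}_3$$
for the symmetric polarization is a smooth Fano variety of dimension $2n-8$. Our main result is the following.

**Theorem 1.1.** *The variety $X_n$ has a full strong exceptional collection of vector bundles which is equivariant under the group $S_n$ permuting the points.*

Equivariance is meant as in [CT, Definition 2.3]. The group permutes the objects, every orbit is a block of mutually orthogonal objects, and every object is linearized for its stabilizer.

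**Motivation and scope.** Castravet and Tevelev [CT] proved the conjecture of Manin and Orlov that $\overline{\mathcal M}_{0,n}$ has a full $S_n$-equivariant exceptional collection. Their model case is $(\mathbb P^1)^n/\!\!/\mathrm{PGL}_2$ for odd $n$ [CT, Theorem 1.2]. They view it as the first step of a program for moduli of pairs $(\mathbb P^r,D)$, and they point to higher-dimensional analogues.

Theorem 1.1 is the analogue for $r=2$, since $X_n$ parametrizes $n$ labelled lines in the dual plane. By Gale duality it also parametrizes $n$ points in $\mathbb P^{n-4}$.

We fall short of the whole program. We do not treat the case $3\mid n$, general $r\ge3$, or the larger compactifications by stable pairs.

**The vector bundles.** Let $V=H^0(\mathbb P^2,\mathcal O(1))$, and write $|\cdot|$ for the sum of the entries of a vector. Take $b\in\mathbb Z^n$ and a dominant weight $\lambda\in\mathbb Z^3$ with $|\lambda|=|b|$. Then $(\Sigma^\lambda V)^*\otimes\mathcal O(b)$ descends to a vector bundle on $X_n$.

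**Theorem 1.2.** *Put $N=n/3$. Choose $c\in\{-1,0,1\}$ and disjoint subsets $P,Q\subset\{1,\dots,n\}$ whose sizes $p,q$ satisfy*
$$q<N,\qquad p+q<2N.$$
*Let $b_i$ be $c+1$ on $P$, $c-1$ on $Q$, and $c$ elsewhere. Choose a dominant $\lambda$ with $|\lambda|=|b|$ and*
$$\lambda_1+1<(c+1)N-q,\qquad \lambda_3-1\ge(c-1)N+\min(p,N).$$
*The resulting bundles $(\Sigma^\lambda V)^*\otimes\mathcal O(b)$, ordered by increasing $|b|$, form a full strong $S_n$-equivariant exceptional collection on $X_n$.*

**Examples 1.3.** Let $h_\pi$ denote the $S_n$-set of ordered set partitions of type $\pi$.

| $n$ | the collection as an $S_n$-set | length |
|---|---|---|
| 5 | $2h_5+h_{4,1}$ | 7 |
| 7 | $5h_7+5h_{6,1}+h_{5,2}+h_{4,3}+h_{5,1,1}$ | 138 |
| 8 | $7h_8+8h_{7,1}+3h_{6,2}+h_{5,3}+h_{4,4}+2h_{6,1,1}+h_{5,2,1}$ | 561 |

The surface $X_5$ is the quintic del Pezzo surface. The varieties $X_7$ and $X_8$ compactify the moduli of marked del Pezzo surfaces of degrees $2$ and $1$. Their even Betti numbers are $1,7,29,64,29,7,1$ and $1,8,37,121,227,121,37,8,1$, which add up to the lengths above.

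**Symmetric quotient and arithmetic aspects.** By Theorem 1.2, $K_0(X_n)$ is an explicit sum of Young permutation lattices with at most three rows. By Elagin's theorem [E], the stack $[X_n/S_n]$ of unordered configurations has a full exceptional collection. The bundles and their linearizations are defined over $\mathbb Q$. Hence their direct sum descends to a tilting bundle on the twist of $X_n$ by any $S_n$-torsor over a field of characteristic zero.

**The ring of invariants.** Let $T$ be the direct sum of the collection, and let $\omega$ be the canonical bundle of $X_n$.

**Theorem 1.4.** *The algebra $\Lambda=\bigoplus_k\operatorname{Hom}(T,T\otimes\omega^{-k})$ is a non-commutative crepant resolution of the ring of invariants $\bigoplus_kH^0(X_n,\omega^{-k})$.*

**Earlier work.** Exceptional collections on GIT quotients are usually built by wall crossing [BFK, HL], which destroys the symmetry. Symmetric windows of vector bundles are available for quasi-symmetric representations [ŠV, HS], and for a class of quotients by groups of rank two [HK]. As a linear quotient, $X_n$ is of neither kind: the group has rank $n+2$ and the representation is not quasi-symmetric.

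For toric Fano varieties, Wuebben [W] obtained symmetric collections through mirror symmetry. Symmetric Lefschetz collections on powers of projective spaces, related to those of Section 3, were studied by Rennemo and Mironov; see [M].

**Strategy of the proof.** Section 2 introduces two scores which measure the failure of the inequalities in Theorem 1.2. Section 3 treats line bundles on $(\mathbb P^2)^n$, and Section 4 deduces exceptionality from Teleman's quantization theorem.

In Section 5 we lower the scores with Koszul complexes. Scores and Koszul games are ideas of [CT]; similar complexes appear in [F, ŠV]. Our games do not keep $c$ in a bounded range, so they do not prove fullness directly.

Instead, each game gives a left or a right adjoint to an inclusion of categories. In Section 6 we compose these adjoints and exhibit $\operatorname{Perf}\Lambda$ as a retract of a strongly generated category. This forces $\Lambda$ to have finite global dimension. Serre duality then supplies the missing bound on $c$.

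## 2. Functions of weights, scores and inequalities

Throughout, $N=n/3$ and $m=\lfloor N\rfloor$. Note that $N$ is not an integer. Vectors in $\mathbb Z^n$ are compared coordinatewise, and $t_+=\max(t,0)$.

**Notation 2.1.** For $b\in\mathbb Z^n$, let $n_t(b)$ be the number of entries equal to $t$. Let $u=u(b)$ be the $(m+1)$-st largest entry and $l=l(b)$ the $(m+1)$-st smallest. Both are nondecreasing functions of $b$.

Let $U(b)$ and $D(b)$ be the maximum and the minimum of $\sum w_ib_i$ over all $w\in[0,1]^n$ with $|w|=N$. For any $t$ we have $\sum w_ib_i=Nt+\sum w_i(b_i-t)$. Therefore
$$U(b)\le Nt+\sum(b_i-t)_+,\qquad D(b)\ge Nt-\sum(t-b_i)_+, \tag{2.1}$$
with equality for $t=u$ and $t=l$ respectively. A minimizing $w$ equals $1$ where $b_i<l$ and $0$ where $b_i>l$.

For a subset $I$, write $b(I)=\sum_{i\in I}b_i$. The equality cases of (2.1) give
$$D(b)+(|I|-N)\,l\ \le\ b(I)\ \le\ U(b)+(|I|-N)\,u. \tag{2.2}$$

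**Definition 2.2.** Let $\mathcal B$ be the set of $b\in\mathbb Z^n$ for which there is an integer $c$ with
$$b\in\{c-1,c,c+1\}^n,\qquad n_{c-1}(b)<N<n_c(b).$$
Then $c=l(b)$, and we call it the *centre* of $b$. We have $u(b)=c$ if $n_{c+1}(b)<N$, and $u(b)=c+1$ otherwise.

An element of $\mathcal B$ or of $-\mathcal B$ is *even* if $u=l$, and *odd* if $u=l+1$.

**Definition 2.3.** A *weight* is a pair $\mu=(b,\chi)\in\mathbb Z^n\times\mathbb Z^3$ with $|b|=|\chi|$. Its *scores* are
$$\sigma^+(\mu)=\max_a\chi_a-D(b)-N,\qquad \sigma^-(\mu)=U(b)-N-\min_a\chi_a .$$

The scores lie in $\frac13\mathbb Z$ and are exchanged by $\mu\mapsto-\mu$. They do not change if we add $t$ to all $b_i$ and $tN$ to all $\chi_a$. In particular they are invariant under translation by
$$\kappa=(3,\dots,3;\,n,n,n).$$
Let $\beta_{ia}$ be the weight consisting of the $i$-th and the $a$-th unit vectors.

**Lemma 2.4.** *Let $\mu=(b,\chi)$ be a weight.*

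1. *If $b\in\mathcal B$, then $\sigma^+(\mu)$ and $\sigma^-(\mu)$ are not both zero.*
2. *Suppose $b_i\ge\max(u+1,l+2)$. Let $\mu'=\mu-\sum_{a\in A}\beta_{ia}$ with $\emptyset\ne A\subset\{1,2,3\}$. Then $\sigma^\pm(\mu')\le\sigma^\pm(\mu)$.*

*Proof.* (1) Modulo $\mathbb Z$ we have $\sigma^+\equiv-(l+1)N$ and $\sigma^-\equiv(u-1)N$. If both vanish, then $u-l\equiv2\pmod 3$. But $u-l\in\{0,1\}$.

(2) Apply (2.1) to the new vector with the old values $t=u$ and $t=l$. The number $U$ drops by at least $1$, and $\min\chi$ by at most $1$. If $|A|\le2$, then $D$ does not drop and $\max\chi$ does not grow. If $|A|=3$, then $D$ drops by at most $1$ and $\max\chi$ drops by $1$. ∎

**Notation 2.5.** Put $\rho=(1,0,-1)$. For a weight $\mu=(b,\chi)$ with $\chi$ strictly decreasing, put
$$F_\mu=(\Sigma^{\chi-\rho}V)^*\otimes\mathcal O(b).$$
Let $Z$ be the set of such weights with
$$b\in\mathcal B,\qquad\sigma^+(\mu)<0,\qquad\sigma^-(\mu)\le0 .$$
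Let $Z_0\subset Z$ be the finite subset where the centre is $-1$, $0$ or $1$. Then $Z=Z_0+\mathbb Z\kappa$.

In the notation of Theorem 1.2, $D(b)=cN-q$ and $U(b)=cN+\min(p,N)$. So the bundles in that theorem are the $F_\mu$ with $\mu\in Z_0$.

We have $F_{\mu-\kappa}=F_\mu\otimes\omega$ and $(0,\rho)\in Z$. Hence every power of $\omega$ is an $F_\mu$ with $\mu\in Z$.

## 3. Line bundles on $(\mathbb P^2)^n$

Let $Y=(\mathbb P^2)^n$. Let $\mathcal B_0\subset\mathcal B$ be the set of vectors with centre $-1$, $0$ or $1$.

**Lemma 3.1.** *If $b,b'\in\mathcal B$, then $H^i(Y,\mathcal O(b'-b))=0$ for $0<i<2n$.*

*Proof.* Otherwise every entry of $b'-b$ is $\ge0$ or $\le-3$, and both cases occur. The centres then satisfy $c'-c\in\{-1,-2\}$.

Serre duality replaces $(b,b')$ by $(b',b-3)$ and exchanges these two values. After a shift we may therefore assume $c=1$ and $c'=0$.

If $b_i'=0$, then $b'_i-b_i\in\{0,-1,-2\}$, which forces $b_i=0$. Hence $n_0(b)\ge n_0(b')>N$. This contradicts $n_{c-1}(b)<N$. ∎

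**Lemma 3.2.** *The line bundles $\mathcal O(b)$ with $b\in\mathcal B_0$ generate $D^b(Y)$.*

*Proof.* By Beilinson's theorem, any three consecutive line bundles generate $D^b(\mathbb P^2)$. So it suffices to generate $\mathcal O(b)$ for $b\in\{-1,0,1\}^n$.

Let $c$ be the largest value with $n_c(b)>N$. Apply Beilinson's theorem to the coordinates with $|b_i-c|\ge2$. This expresses $\mathcal O(b)$ through bundles $\mathcal O(b')$ with $b'\in\{c-1,c,c+1\}^n$ and $n_c(b')>N$.

If $c=-1$, then $n_{-2}(b')\le n_1(b)<N$, so $b'\in\mathcal B_0$. If $c\ge0$ and $b'\notin\mathcal B_0$, then $n_{c-1}(b')>N$. In this case repeat the step with $c-1$ in place of $c$. The resulting vectors have $n_c,n_{c-1}>N$, hence $n_{c-2}<N$, and so they lie in $\mathcal B_0$. ∎

Let $R=\operatorname{Sym}(V\otimes\mathbb C^n)=\mathbb C[x_{ia}]$ be the Cox ring of $Y$, graded by $\mathbb Z^n$. The variable $x_{ia}$ has weight $\beta_{ia}$. We also write $\mathcal O(b)$ for the graded module $R(b)$.

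**Proposition 3.3.** *For every $b\in\mathbb Z^n$ there is a finite $\mathrm{GL}(V)$-equivariant complex of graded $R$-modules*
$$0\to E_r\to\dots\to E_0\to\mathcal O(b)\to0$$
*with two properties:*

- *each $E_j$ is a finite sum of modules $W\otimes\mathcal O(b')$, with $b'\in\mathcal B$ and $W$ a finite-dimensional representation;*
- *the complex becomes exact after applying $\operatorname{Hom}_{R\text{-gr}}(\mathcal O(b'),-)$, for every $b'\in\mathcal B$.*

*Proof.* Let $M=\bigoplus_{b'\in\mathcal B_0}\mathcal O(b')$. The centre is a nondecreasing function on $\mathcal B$. Together with Lemma 3.1, this shows that $\mathcal End(M)\otimes\omega_Y^{-k}$ has no higher cohomology for $k\ge0$ and no sections for $k<0$.

By Lemma 3.2, $M$ therefore pulls back to a tilting bundle on the total space of $\omega_Y$. This space is smooth and projective over an affine variety. Hence
$$\Gamma=\bigoplus_{k\in\mathbb Z}\operatorname{Hom}(M,M\otimes\omega_Y^{-k})$$
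is Noetherian of finite global dimension; see [BS].

The graded $\Gamma$-module $\bigoplus_{b'\in\mathcal B}R_{b-b'}$ is finitely generated, so its minimal projective resolution is finite. The resolution can be chosen equivariant because $\mathrm{GL}(V)$ is reductive. By the Yoneda lemma it comes from the required complex. ∎

## 4. Equivariant exceptional collection on $X_n$

Write $X=X_n$ and $d=2n-8$. The unstable locus in $Y$ consists of the configurations in which $m+1$ points coincide or $n-m$ points are collinear. It has codimension at least $2$. The group $\mathrm{PGL}_3$ acts freely on its complement.

We use the following theorem, with signs chosen so that the polarization has positive weight on the centres of the unstable strata.

**Theorem 4.1** ([T], [HL, Theorem 3.29]). *Let a reductive group $G$ act on a smooth polarized projective variety $Y$, and let $F$ be an equivariant vector bundle. For each Kempf–Ness stratum, let $\tau$ be its cocharacter, and let $\eta$ be the absolute value of the total $\tau$-weight of its normal bundle. Suppose that on the centre of every stratum all $\tau$-weights of $F$ are $>-\eta$. Then $R\Gamma(Y,F)^G=R\Gamma(Y^{ss},F)^G$.*

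**Proposition 4.2.** *Let $\mu=(b,\chi)$ and $\mu'=(b',\chi')$ belong to $Z$.*

1. *If $\operatorname{Hom}_X(F_\mu,F_{\mu'})\ne0$, then $b\le b'$. If moreover $b=b'$, then $\mu=\mu'$ and this space is $\mathbb C$.*
2. *If $\operatorname{Ext}^d_X(F_\mu,F_{\mu'})\ne0$, then $b'\le b-3$.*
3. *$\operatorname{Ext}^i_X(F_\mu,F_{\mu'})=0$ for $0<i<d$.*

*Proof.* By the codimension bound,
$$\operatorname{Hom}_X(F_\mu,F_{\mu'})=\operatorname{Hom}_{\mathrm{GL}(V)}\bigl(\Sigma^{\chi'-\rho}V,\ \Sigma^{\chi-\rho}V\otimes R_{b'-b}\bigr). \tag{4.1}$$
This gives (1), and (2) follows by Serre duality.

For (3), use primes for the invariants of $b'$, and put
$$g_1=l'-u+2,\qquad g_2=u'-l+1 .$$
We have $g_2-g_1=(u'-l')+(u-l)-1\in\{-1,0,1\}$. So $g_1$ and $g_2$ are both $\ge0$ or both $\le0$. Serre duality replaces $(\mu,\mu')$ by $(\mu',\mu-\kappa)$, and $(g_1,g_2)$ by $(-g_2,-g_1)$. We may thus assume $g_1,g_2\ge0$. We now check the hypothesis of Theorem 4.1 for $F_\mu^\vee\otimes F_{\mu'}$.

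Fix a stratum. Let $\tau_1\ge\tau_2\ge\tau_3$ be the weights of its cocharacter on the coordinates $x_1,x_2,x_3$, normalized to have sum zero. Weights can be computed at a torus-fixed point of the centre of the stratum. Such a point is a partition $I_1\sqcup I_2\sqcup I_3$, where $x_a$ is the only nonzero coordinate of the points in $I_a$.

By Kirwan's description of the strata [K], we can scale $\tau$ so that $\tau_a$ is the average of $|I_{a'}|-N$ over all $a'$ with $\tau_{a'}=\tau_a$. Put $\alpha_1=\tau_1-\tau_2$ and $\alpha_2=\tau_2-\tau_3$. These numbers are nonnegative and not both zero, and
$$\alpha_1>0\ \Rightarrow\ |I_1|>N,\qquad \alpha_2>0\ \Rightarrow\ |I_3|<N. \tag{4.2}$$

The normal bundle of the stratum is the normal bundle of the attracting locus modulo the orbit directions. Hence
$$\eta=\sum_{a<a'}(|I_a|-1)(\tau_a-\tau_{a'})=\alpha_1(2|I_1|-2)+\alpha_2(n-|I_3|-2).$$

Put $\delta=b'-b$. The $\tau$-weights of $F_\mu^\vee\otimes F_{\mu'}$ are
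$$\alpha_1\bigl(\delta(I_1)+\gamma_1-\gamma_1'\bigr)-\alpha_2\bigl(\delta(I_3)+\gamma_3-\gamma_3'\bigr),$$
where $\gamma$ and $\gamma'$ are weights of $\Sigma^{\chi-\rho}V$ and $\Sigma^{\chi'-\rho}V$. We have $\chi_3+1\le\gamma_a\le\chi_1-1$, and similarly for $\gamma'$. So the sum of any such $\tau$-weight and $\eta$ is at least
$$\alpha_1\bigl(\delta(I_1)+2|I_1|+\chi_3-\chi_1'\bigr)+\alpha_2\bigl(-\delta(I_3)+n-|I_3|-\chi_1+\chi_3'\bigr).$$

Now use (2.2), together with the inequalities $\chi_3\ge U-N$ and $\chi_1<D+N$ for both weights. The two brackets are strictly greater than $g_1(|I_1|-N)$ and $g_2(N-|I_3|)$ respectively. By (4.2) the whole expression is positive.

Thus the Ext groups can be computed on $Y$. By Lemma 3.1 they are concentrated in degrees $0$ and $2n>d$. ∎

**Corollary 4.3.** *The bundles $F_\mu$, $\mu\in Z_0$, ordered by $|b|$, form a strong $S_n$-equivariant exceptional collection.*

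*Proof.* Centres in $Z_0$ differ by at most $2$, so $b'\le b-3$ is impossible. Proposition 4.2 now shows that the collection is strong exceptional, and that distinct members with the same $|b|$ are orthogonal. The group $S_n$ permutes the entries of $b$, and $\mathcal O(b)$ is canonically linearized for the stabilizer of $b$. ∎

## 5. Koszul games

Let $H=(\mathrm{GL}(V)\times\mathbb G_m^n)/\mathbb G_m$, acting on $\operatorname{Spec}R$. The weights of Definition 2.3 are the characters of its maximal torus. The weight $\kappa$ is a primitive character of $H$, so its kernel $H'$ is connected and reductive. We work in
$$\mathcal D=D^b([\operatorname{Spec}R/H']).$$

The formula of Notation 2.5 defines projective objects $F_\mu$ of $\mathcal D$, and here $F_{\mu+\kappa}\cong F_\mu$. Angle brackets denote generated thick subcategories. Put
$$\mathcal F=\langle F_{(b,\chi)}:b\in\mathcal B\rangle .$$

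Let $B\subset\mathrm{GL}(V)$ be the stabilizer of the flag $\langle x_1\rangle\subset\langle x_1,x_2\rangle$. Let $\operatorname{Ind}$ denote derived induction from $B$. For any weight $\mu=(b,\chi)$, put
$$L_\mu=\mathcal O(b)\otimes\mathbb C_{\rho-\chi},\qquad F_\mu=\operatorname{Ind}L_\mu .$$
By Bott's theorem this extends the earlier definition. If $\chi$ has a repeated entry, then $F_\mu=0$. Permuting the entries of $\chi$ changes $F_\mu$ only by a shift. Up to a shift, $F_\mu^\vee\cong F_{-\mu}$.

Let $\Omega$ be a set of variables with $B$-stable span. Define
$$K(\mu,\Omega)=\operatorname{Ind}\bigl(L_\mu/(\Omega)\bigr).$$
For $\Omega=\{x_{i1},x_{i2},x_{i3}\}$ we write $K_i(\mu)$.

**Lemma 5.1.**

1. *The object $K(\mu,\Omega)$ is an iterated extension of shifts of the objects $F_{\mu-\sum_{x_{ia}\in\Omega'}\beta_{ia}}$, one for each subset $\Omega'\subset\Omega$.*
2. *Suppose $R\operatorname{Hom}(F_{\mu'},K(\mu,\Omega))\ne0$. Then, after permuting $\chi'$ and adding a multiple of $\kappa$ to $\mu'$, the difference $\mu-\mu'$ is the weight of a monomial in the variables outside $\Omega$.*
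3. *If $b_i\ge l(b)+2$, then $K_i(\mu)\in\mathcal F^\perp$.*

*Proof.* For (1), filter the terms of the Koszul resolution by characters of $B$. For (2), filter each graded piece of $R/(\Omega)$ by characters of $B$ and apply Bott's theorem.

For (3), a nonzero morphism would give $b'\in\mathcal B$ with $b'\le b$ and $b'_i=b_i$. But $b_i'\le l(b')+1\le l(b)+1$. ∎

Call $b$ *two-sided* if its entries lie in $[l-1,l+2]$ and $n_l(b),n_{l+1}(b)>N$. The odd elements of $\mathcal B$ are the two-sided vectors with no entry $l+2$. The odd elements of $-\mathcal B$ are those with no entry $l-1$.

Let $\mathcal M$ be generated by the objects $K_i(\mu)$ with $b$ two-sided and $b_i=l+2$. By Lemma 5.1(3), $\mathcal M\subset\mathcal F^\perp$. The dual of $K_i(\mu)$ is a shift of $K_i(-\mu+\beta_{i1}+\beta_{i2}+\beta_{i3})$, so $\mathcal M^\vee=\mathcal M$.

**Lemma 5.2.** *Let $\mu=(b,\chi)$ with $b$ two-sided. Then $F_\mu$ is generated by $\mathcal M$ and by objects $F_{\mu'}$ with $b'\in\mathcal B$ odd and $\sigma^\pm(\mu')\le\sigma^\pm(\mu)$.*

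*Proof.* Use induction on $n_{l+2}(b)$. If $b_i=l+2$, apply Lemma 5.1(1) to $K_i(\mu)$. The other terms are two-sided with smaller $n_{l+2}$. Their scores are no larger, by Lemma 2.4(2). ∎

The next proposition is the main computation.

**Proposition 5.3.** *Let $\nu=(b,\chi)$ with $b\in\mathcal B$ and $\chi$ strictly decreasing. Put*
$$(\sigma,\sigma')=\begin{cases}(\sigma^+,\sigma^-)&\text{if $b$ is even,}\\(\sigma^-,\sigma^+)&\text{if $b$ is odd.}\end{cases}$$
*Let $S=\sigma(\nu)$ and $S'=\sigma'(\nu)$, and assume $S\ge\max(S',0)$. Then $F_\nu$ is generated by $\mathcal F^\perp$ and the following objects.*

*(a) An object $K$ with this property. If $\mu=(b'',\chi'')$, $b''\in\mathcal B$ and $R\operatorname{Hom}(F_\mu,K)\ne0$, then either $\sigma(\mu)>S$, or $\sigma(\mu)=S$ and $b''$ has the parity of $b$.*

*(b) Objects $F_{\nu'}$, where $\nu'=(b',\chi')$, $b'\in\mathcal B$ and*
$$\sigma(\nu')\le S,\qquad\sigma'(\nu')\le\max(S',-S).$$
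*If $\sigma(\nu')=S$, then $b'$ has the same centre and parity as $b$, and $|b'|<|b|$.*

*Proof.* By Lemma 2.4(1), $S$ and $S'$ are not both zero. Hence
$$S'-S<S. \tag{5.1}$$

In the computations we subtract the centre $c$ from all $b_i$, and $cN$ from all $\chi_a$. Thus $b$ has centre $0$. Let $P$ and $Q$ be the sets where $b_i=1$ and $b_i=-1$, and let $p$ and $q$ be their sizes. For a new weight $\nu'$, put
$$\sigma^+_a=\chi_a'-D(b')-N,\qquad\sigma_a^-=U(b')-N-\chi_a' .$$
Then $\sigma^\pm(\nu')=\max_a\sigma_a^\pm$.

**Game 1: $b$ is even.** Here $p,q<N$, $U(b)=p$, $D(b)=-q$, and
$$\chi=(N-q+S,\ \ S'-S,\ \ p-N-S').$$
Take $K=K(\nu,\{x_{i1}:i\notin Q\})$.

To prove (a), let $w_i$ be $1$ on $Q$ and $0$ on $P$. On the other indices let $w_i=(N-q)/n_0(b)$, which lies strictly between $0$ and $1$. The affine function
$$f(b'',\chi'')=\chi''_1-\sum w_ib''_i-N$$
satisfies $f\le\sigma^+$ and $f(\nu)=S$. Its linear part is $\le0$ on the weight of every variable not killed in $K$. It is negative on such a variable $x_{ia}$ when $b_i=0$.

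By Lemma 5.1(2) we may assume that $\nu-\mu$ is the weight of a monomial in these variables. Then $\sigma^+(\mu)\ge f(\mu)\ge S$.

Suppose $\sigma^+(\mu)=S$. Then $b''_i=0$ wherever $b_i=0$, and $w$ is a minimizer for $b''$. This forces $l(b'')=0$. Since $u(b'')\le u(b)=0$, the vector $b''$ is even. This proves (a).

Now resolve the variables $x_{i1}$ with $b_i=0$. This builds $K$ from the objects
$$K_J=K\Bigl(\nu-\sum_{i\in J}\beta_{i1},\ \{x_{i1}:i\in P\}\Bigr),\qquad J\subset\{i:b_i=0\}.$$
Put $j=|J|$. We resolve $K_J$ in one of two ways.

*Case $q+j<N$.* Apply Lemma 5.1(1). Consider a term in which $k$ entries in $P$ are lowered. Its vector $b'$ is even with centre $0$. It has $U(b')=p-k$, $D(b')=-q-j$ and $\chi'=(\chi_1-j-k,\chi_2,\chi_3)$. Therefore
$$\sigma_1^+=S-k,\qquad \sigma_2^+,\sigma_3^+<S'-S,$$
$$\sigma_1^-=p+q+j-2N-S<-S,\qquad\sigma_2^-,\sigma_3^-\le S'.$$
The term with $j=k=0$ is $F_\nu$, and it occurs once. By (5.1), all the other terms satisfy (b).

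*Case $q+j>N$.* For $i\in P$, the Koszul complex of $x_{i1}$ is a $B$-equivariant subcomplex of the Koszul complex of $x_{i1},x_{i2},x_{i3}$. The quotient is filtered by terms indexed by the subsets $A_i\subset\{1,2,3\}$ with $A_i\not\subset\{1\}$.

Use these exact sequences for all $i\in P$. They build $K_J$ from objects of two kinds.

The first kind consists of objects $K_i(\mu)$ in which the $i$-th entry is $1$ and at least $q+j$ entries are $-1$. These lie in $\mathcal F^\perp$ by Lemma 5.1(3).

The second kind consists of the $F_{\nu'}$ with
$$\nu'=\nu-\sum_{i\in J}\beta_{i1}-\sum_{i\in P}\sum_{a\in A_i}\beta_{ia}.$$
Let $k_t$ be the number of sets $A_i$ of size $t$. The entries of $b'$ lie in $\{-2,-1,0\}$, and
$$n_{-2}(b')=k_3<N,\qquad n_{-1}(b')>N,\qquad n_0(b')=n-p-q-j+k_1 .$$
Thus $b'\in\mathcal B$, with $D(b')=-N-k_3$ and $U(b')=\min(0,n_0(b')-N)$.

No singleton $A_i$ contains $1$. Hence
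$$\chi_1-j-p+k_1\le\chi_1'\le\chi_1-j-k_3,\qquad\chi_3-p\le\chi_2',\chi_3'\le\chi_2-k_3 .$$
It follows that
$$\sigma_1^+\le S-(q+j-N)<S,\qquad\sigma_2^+,\sigma_3^+\le S'-S,$$
$$\sigma_1^-\le-S,\qquad\sigma_2^-,\sigma_3^-\le S'.$$
By (5.1) these terms satisfy (b), with $\sigma^+(\nu')<S$.

**Game 2: $b$ is odd.** Here $p>N$, $U(b)=N$, $D(b)=-q$, and
$$\chi=(N-q+S',\ \ p-N+S-S',\ \ -S).$$
Take $K=K(\nu,\{x_{i1},x_{i2}:i\in P\})$.

To prove (a), use the function
$$f(b'',\chi'')=\frac Np\,b''(P)-N-\chi''_3 .$$
We have $f\le\sigma^-$ and $f(\nu)=S$. The linear part of $f$ is $\le0$ on all variables not killed in $K$, and negative on those with $i\in P$. As in Game 1, we get $\sigma^-(\mu)\ge S$.

If equality holds, then $b''_i=1$ for all $i\in P$, so $u(b'')\ge1$. Since $l(b'')\le l(b)=0$, the vector $b''$ is odd.

Now apply Lemma 5.1(1). Consider a term in which $k_1$ entries in $P$ are lowered once and $k_2$ are lowered twice. Put $p'=p-k_1-k_2$ and $q'=q+k_2$. Then $b'\in\{-1,0,1\}^n$ and $n_0(b')>N$, so
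$$U(b')=\min(p',N),\qquad D(b')=-\min(q',N).$$
Also $\chi_3'=-S$, and $\chi_2-k_1-k_2\le\chi_1',\chi_2'\le\chi_1-k_2$. Therefore
$$\sigma_3^-=S-(N-p')_+,\qquad\sigma_1^-,\sigma_2^-\le S'-S,$$
$$\sigma_3^+\le-S,\qquad\sigma_1^+,\sigma_2^+\le S'.$$

The term with $k_1=k_2=0$ is $F_\nu$, and it occurs once. For the other terms, $\sigma^-(\nu')=S$ is possible only when $p'>N$. In that case $b'\in\mathcal B$ is odd with centre $0$.

So (b) holds whenever $q'<N$. If $q'>N$, then $\sigma^-(\nu')<S$ and $b'$ is two-sided. Lemma 5.2 then replaces $F_{\nu'}$ by objects of $\mathcal F^\perp$ and terms satisfying (b). ∎

## 6. Fullness of the exceptional collection on $X_n$

For a weight $\mu=(b,\chi)$ with $b\in\pm\mathcal B$, define the integer
$$h(\mu)=\max\bigl(12\sigma^+(\mu)+2,\ 12\sigma^-(\mu)\bigr)-\bigl(u(b)-l(b)\bigr).$$
Then $h\le0$ if and only if $\sigma^+<0$ and $\sigma^-\le0$. The residue of $h$ modulo $4$ records the parity of $b$ and the score which attains the maximum:

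| $h \bmod 4$ | $2$ | $3$ | $0$ | $1$ |
|---|---|---|---|---|
| parity | even | odd | even | odd |
| score | $\sigma^+$ | $\sigma^-$ | $\sigma^-$ | $\sigma^+$ |

For $j\ge0$, put
$$\mathcal F_j=\langle F_\mu:b\in\mathcal B,\ h(\mu)\le j\rangle,\qquad\mathcal G_j=\langle F_\mu:b\in-\mathcal B,\ h(\mu)\le j\rangle .$$
By (4.1), $\Lambda=\operatorname{End}_{\mathcal D}(\bigoplus_{\mu\in Z_0}F_\mu)$. Hence $\mathcal F_0\simeq\operatorname{Perf}\Lambda$.

A *retraction* onto a subcategory is an exact functor to that subcategory whose restriction to it is isomorphic to the identity. A left or right adjoint of the inclusion is a retraction.

**Lemma 6.1.** *There are equivalences $\mathcal F_j\simeq\mathcal G_j$, compatible with the inclusions.*

*Proof.* We have $R\operatorname{Hom}(\mathcal F_j,\mathcal M)=0$. Since $\mathcal M^\vee=\mathcal M$, we also have $R\operatorname{Hom}(\mathcal M,\mathcal G_j)=0$.

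The sets $\mathcal B$ and $-\mathcal B$ have the same even elements. For the odd elements, Lemma 5.2 and its dual show that
$$\langle\mathcal M,\mathcal F_j\rangle=\langle\mathcal G_j,\mathcal M\rangle .$$
Both sides are semi-orthogonal decompositions. Hence $\mathcal F_j$ and $\mathcal G_j$ are each equivalent to the quotient of this category by $\mathcal M$. ∎

**Proposition 6.2.** *There are retractions $\mathcal D\to\mathcal F$, and $\mathcal F_j\to\mathcal F_{j-1}$ for every $j\ge1$.*

*Proof.* The objects $F_\mu$ generate $\mathcal D$. Tensoring the complex of Proposition 3.3 with $(\Sigma^{\chi-\rho}V)^*$ shows that each of them lies in $\langle\mathcal F^\perp,\mathcal F\rangle$. So the inclusion of $\mathcal F$ has a right adjoint.

Suppose $j\equiv2,3\pmod4$. Let $\nu=(b,\chi)$ with $b\in\mathcal B$, $\chi$ strictly decreasing and $h(\nu)=j$. By the table, Proposition 5.3 applies to $\nu$.

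By part (a), $R\operatorname{Hom}(F_\mu,K)\ne0$ implies $h(\mu)\ge j$. Hence $K\in\mathcal F_{j-1}^\perp$.

Consider a term $\nu'$ as in part (b). If $\sigma=\sigma^+$, then $\sigma^-(\nu')\le S$. If $\sigma=\sigma^-$, then $S\ge\frac13$ and $S'\le S-\frac13$, so $\sigma^+(\nu')\le S-\frac13$. In both cases there are two possibilities:

- if $\sigma(\nu')<S$, then the maximum in the definition of $h$ drops by at least $2$, and so $h(\nu')<j$;
- if $\sigma(\nu')=S$, then $h(\nu')=j$, the centre is unchanged, and $|b'|<|b|$.

Only finitely many vectors have a given centre. Induction on $|b|$ therefore gives $F_\nu\in\langle\mathcal F_{j-1}^\perp,\mathcal F_{j-1}\rangle$. Thus $\mathcal F_{j-1}\subset\mathcal F_j$ has a right adjoint.

Suppose $j\equiv0,1\pmod4$. Let $\nu$ have $b\in-\mathcal B$ and $h(\nu)=j$. By the table, Proposition 5.3 applies to $-\nu$, after reordering $\chi$. Dualize its conclusion. The same estimates give $F_\nu\in\langle\mathcal G_{j-1},{}^\perp\mathcal G_{j-1}\rangle$. So $\mathcal G_{j-1}\subset\mathcal G_j$ has a left adjoint, and Lemma 6.1 transfers it to $\mathcal F_{j-1}\subset\mathcal F_j$. ∎

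**Proposition 6.3.** *The algebra $\Lambda$ has finite global dimension.*

*Proof.* We use two published results.

The first is [ŠV, Theorem 1.5.1], applied to a large convex set. Let a connected reductive group $H'$ act linearly on $\operatorname{Spec}R$. Then every finite-dimensional representation of $H'$ is contained in a finite-dimensional representation $W$ such that $(\operatorname{End}W\otimes R)^{H'}$ has finite global dimension.

The second is [R, Proposition 7.25]. A Noetherian ring has finite global dimension if and only if its category of perfect complexes is strongly generated. This means that every object is obtained from one fixed object by sums, shifts, summands and a bounded number of cones.

By these results there is a finite sum $E$ of bundles $F_\mu$ such that $\langle E\rangle$ contains $\mathcal F_0$ and is strongly generated.

The retraction $\mathcal D\to\mathcal F$ sends $E$, and hence $\langle E\rangle$, into some $\mathcal F_j$. Composing with $\mathcal F_j\to\dots\to\mathcal F_0$ gives a retraction $\langle E\rangle\to\mathcal F_0$.

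A retraction is essentially surjective, so $\mathcal F_0\simeq\operatorname{Perf}\Lambda$ is strongly generated. The algebra $\Lambda$ is finite over $R^{H'}$, hence Noetherian. So it has finite global dimension. ∎

**Proof of Theorems 1.1 and 1.2.** By Corollary 4.3, only fullness remains.

Graded $\Lambda$-modules are modules over the category with objects $F_\mu$, $\mu\in Z$, and morphisms taken on $X$. This category is directed, by Proposition 4.2(1).

Fix $\mu=(b,\chi)\in Z$. By Proposition 6.3, the simple module at $\mu$ has a finite minimal projective resolution. It corresponds to a complex on $X$,
$$C_\bullet:\qquad0\to C_r\to\dots\to C_1\to C_0=F_\mu\to0 .$$
For $i\ge1$, the term $C_i$ is a finite sum of bundles $F_{\mu'}$ with $\mu'\in Z$, $b'\le b$ and $b'\ne b$. The complex $\operatorname{Hom}(F_{\mu''},C_\bullet)$ is exact for every $\mu''\in Z$ other than $\mu$.

In particular, $H^0(X,C_\bullet\otimes\omega^{-k})$ is exact for $k\gg0$. Since $\omega^{-1}$ is ample, $C_\bullet$ is exact.

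Choose a summand $F_{\mu'}$ of $C_\bullet$ with $b'$ minimal in the coordinatewise order. We claim that $\mu'=\mu-\kappa$. Apply $R\operatorname{Hom}(F_{\mu'+\kappa},-)$ to $C_\bullet$. The resulting spectral sequence converges to zero, and by Proposition 4.2(3) it has only the rows $0$ and $d$.

By Serre duality, row $d$ is dual to $\operatorname{Hom}(C_\bullet,F_{\mu'})$. By the choice of $\mu'$, only the summands isomorphic to $F_{\mu'}$ contribute to this complex. Its differentials vanish because the resolution is minimal. So row $d$ is not exact, and therefore row $0$ is not exact either. This forces $\mu'+\kappa=\mu$, as claimed.

Consequently every summand of $C_1,\dots,C_r$ satisfies
$$b-3\le b'\le b,\qquad b'\ne b .$$
If $b$ has centre at least $2$, all these $b'$ have centre at least $-1$.

Let $\mathcal C\subset D^b(X)$ be the admissible subcategory generated by the collection. By induction on $|b|$, it contains $F_\mu$ for every $\mu\in Z$ with centre at least $-1$. In particular it contains $\omega^{-k}$ for all $k\ge0$. These are the powers of an ample line bundle, so $\mathcal C=D^b(X)$. ∎

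**Proof of Theorem 1.4.** The anticanonical ring of a smooth Fano variety is normal and Gorenstein. The algebra $\Lambda$ is the endomorphism algebra of the reflexive module $\bigoplus_kH^0(X,T\otimes\omega^{-k})$. By Proposition 4.2(3), no twist of $\mathcal End(T)$ by a power of $\omega$ has intermediate cohomology. Hence $\Lambda$ is maximal Cohen–Macaulay. It has finite global dimension by Proposition 6.3. ∎
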